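\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[boxed]{algorithm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\len}{\mathit{len}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}

\title{Universally Strategyproof and Nearly Envy-Free Cake Cutting\\ for Piecewise Constant and General Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A basic aim of mechanism design without money is to divide a cake fairly among agents who may lie. For piecewise constant valuations, deterministic strategyproofness is incompatible with proportionality, and with a close approximation of it, already for two agents. The known randomized algorithms provide either their incentives or their fairness only in expectation. We show that neither has to be averaged over the coin flips. For every number $n$ of agents and every $\eps>0$, we present an algorithm, \emph{PRA (Pay-to-Refine Algorithm)}, that is exactly strategyproof for every outcome of its coins. On every profile, with probability at least $1-\eps$, each agent values his own piece at $1/n-\eps$ or more and every other piece at $1/n+\eps$ or less. The guarantee holds for all integrable value densities and assumes no bound on their height or their breakpoints. PRA colors the cake at random and sells refinements of the coloring, using small random parts of the cake as money. For piecewise constant valuations and fixed $n$ and $\eps$, its expected running time is linear in the number of breakpoints times a factor quasi-polynomial in their precision. The results extend to variable claims. Two impossibility results show that the guarantee cannot be made two-sided and cannot be combined with non-wastefulness.
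\end{abstract}

\section{Introduction}

Cake cutting is the standard model for sharing a resource that can be divided at will and whose parts differ in value~\cite{BrTa96,RoWe98,Proc13}. The resource is the interval $[0,1]$, and each of $n$ agents has a value density over it. Land and time on a shared machine are typical examples.

Two notions of fairness dominate the subject. An allocation is \emph{proportional} if everyone receives a $1/n$ share of his total value, and \emph{envy-free} if nobody would rather have another agent's piece. Both can always be achieved when the valuations are known. When they are private, one also wants the algorithm to be \emph{strategyproof}, so that no agent ever gains from a false report.

Chen, Lai, Parkes and Procaccia~\cite{CLPP13} achieved all three properties for piecewise uniform valuations and asked about piecewise constant ones. Randomization gives two partial answers. Some algorithms always return a fair allocation but are strategyproof only in expectation~\cite{CLPP13,MoTa10,AzYe14}, so their incentives rely on agents being risk-neutral and ignorant of the coins. Others, such as the constrained random serial dictatorship (CRSD) of Aziz and Ye~\cite{AzYe14}, are strategyproof for every outcome of the coins but proportional only in expectation. Under CRSD, if everybody wants the same short interval, one agent takes all of it.

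Aziz and Ye asked whether an algorithm can be always strategyproof and always proportional. They observed that an approximate version is possible if the designer knows a lower bound on the distance between breakpoints. Bu, Song and Tao~\cite{BST23} later answered the question negatively for two agents. They also ruled out all sufficiently close approximations of proportionality, even when cake may be discarded.

This leaves the following question: \emph{if truthful reporting must be a dominant strategy whatever the coins show, and nothing is known about the valuations in advance, how fair can the realized allocation be?} We show that it can be arbitrarily close to envy-free and proportional, with probability arbitrarily close to one.

We present \emph{PRA (Pay-to-Refine Algorithm)}. It cuts the cake into small cells and assigns them at random. An agent whose value is concentrated in a few cells can have them cut again, and so on recursively. If no other agent asks for the same refinement, he pays for access to it by giving up a \emph{token}, a small random piece of cake reserved for him. An algorithm that is strategyproof for every outcome of its coins is called \emph{universally strategyproof}. Our main results are the following, where each agent's value for the whole cake is $1$.

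\begin{theorem}\label{th:main}
For every $n\ge2$ and $\eps\in(0,1)$, there is a universally strategyproof algorithm (PRA) for $n$ agents with integrable value densities that has the following guarantee. On every profile, with probability at least $1-\eps$, its allocation $X$ satisfies
\[
V_i(X_i)\ge \frac1n-\eps\qquad\text{and}\qquad V_i(X_j)\le\frac1n+\eps\qquad\text{for all agents } i\neq j .
\]
\end{theorem}

\begin{theorem}\label{th:time}
On a piecewise constant profile, PRA makes finitely many cuts with probability $1$. If the profile has $b$ breakpoints, any two at distance at least $\ell$, then for fixed $n$ and $\eps$ the expected number of cuts and arithmetic operations is $b\cdot 2^{O((\log\log(4/\ell))^2)}$. The algorithm does not need $b$ or $\ell$ in advance.
\end{theorem}

\noindent By the result of Bu, Song and Tao, the failure event in Theorem~\ref{th:main} cannot be eliminated for two agents and small $\eps$. We show that two other features of the guarantee are also forced, for every number of agents. The error must be one-sided, and some cake must be wasted.

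\begin{theorem}\label{th:perfect}
Let $n\ge 2$ and $\eps=1/(4n)$. No universally strategyproof algorithm ensures, on every piecewise uniform profile and with probability at least $1-\eps$, that $|V_i(X_i)-1/n|\le\eps$ for all $i$.
\end{theorem}

\begin{theorem}\label{th:waste}
Let $n\ge 2$ and $\eta>0$. Every universally strategyproof and non-wasteful algorithm has a piecewise constant profile on which, with probability at least $1/2-\eta$, some agent receives value at most $\eta$.
\end{theorem}

Theorem~\ref{th:perfect} explains why a new construction is needed. The usual route to strategyproofness in expectation is to find a partition whose pieces everybody values almost equally and to hand the pieces out at random~\cite{CLPP13,MoTa10,BrMi15}. No algorithm with such outputs is universally strategyproof.

Our results concern randomized algorithms. They do not settle whether a \emph{deterministic} strategyproof algorithm can guarantee some constant share, or exact proportionality for three or more agents. Table~\ref{tab:summary} compares PRA with earlier algorithms.

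\begin{table}[t]
\centering\small
\begin{tabular}{llll}
\toprule
Algorithm & Valuations & Strategyproof & Fairness\\
\midrule
Chen et al.~\cite{CLPP13} & pw uniform & always & EF and PROP, always\\
Perfect partition~\cite{CLPP13,MoTa10} & general & in expectation & EF and PROP, always\\
CMSD~\cite{AzYe14} & pw constant & in expectation & PROP, always\\
CRSD~\cite{AzYe14} & pw constant & always & PROP in expectation\\
Known spacing~\cite{AzYe14} & pw constant, $\ell$ known & always & nearly PROP, always\\
\midrule
PRA & all densities & always & nearly EF and PROP\\
&&& with probability $1-\eps$\\
\bottomrule
\end{tabular}
\caption{Guarantees of cake cutting algorithms: pw (piecewise), EF (envy-free), PROP (proportional).}
\label{tab:summary}
\end{table}

After the main results, we extend PRA to agents with variable claims and give a version whose running time is quasi-polynomial in the number of agents too.

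\section{Preliminaries}

\subsection{Cake cutting setting}
The set of agents is $N=\{1,\dots,n\}$ with $n\ge2$, and $\len$ denotes Lebesgue measure on $[0,1]$. Agent $i$ has an integrable \emph{value density} $v_i\ge0$, and his value for a set $S$ is $V_i(S)=\int_S v_i$. Densities matter only up to scaling, and we normalize $V_i([0,1])=1$. A \emph{profile} lists one density for each agent.

A density is \emph{piecewise constant} if it is a step function, and \emph{piecewise uniform} if in addition it takes only one nonzero value. The \emph{breakpoints} of a piecewise constant profile are the discontinuities of its densities, together with the point $0$. We identify $0$ with $1$ and measure distances on the resulting circle. If $0$ is the only breakpoint, we take $\ell=1$.

\subsection{Properties of allocations}
An \emph{allocation} $X=(X_1,\dots,X_n)$ consists of disjoint measurable sets. It is \emph{$\eps$-fair} if $V_i(X_i)\ge1/n-\eps$ and $V_i(X_j)\le1/n+\eps$ for all $i\ne j$. In an $\eps$-fair allocation, envy is at most $2\eps$. In an $(\eps/n)$-fair allocation, everybody has at least a $1-\eps$ fraction of his proportional share.

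An allocation is \emph{non-wasteful} if almost every point at which some agent has positive density goes to an agent with positive density there.

\subsection{Properties of cake cutting algorithms}
A deterministic algorithm maps reported profiles to allocations. It is \emph{strategyproof} if, whatever the others report, no report gives an agent a more valuable piece than his true density does.

A randomized algorithm draws a \emph{seed} from a distribution that does not depend on the reports, and then runs the deterministic algorithm indexed by that seed. It is \emph{universally strategyproof}~\cite{NiRo01} if each of these deterministic algorithms is strategyproof. The seed can then be published before the agents report, and their attitude to risk plays no role. The algorithm is non-wasteful if on each profile its allocation is non-wasteful with probability $1$.

In all our fairness statements the profile is arbitrary but fixed, and the probability is over the seed alone.

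\subsection{The free disposal assumption}
As in~\cite{BST23}, an algorithm may leave cake unallocated, including cake that some agent values. The pieces returned by PRA are countable unions of intervals. For piecewise constant profiles they are finite unions with probability $1$. Running times count arithmetic operations, comparisons and uniform random samples on real numbers.

\section{A detour to random colorings}

For many small indivisible goods there is a simple solution, studied by Lipton et al.~\cite{LMMS04} and Caragiannis et al.~\cite{CKKK09}: give each good to a uniformly random agent. This rule ignores the reports, so it is universally strategyproof. If no good is worth more than $\gamma$ to agent $i$, then his value for each bundle has mean $1/n$ and variance at most $\gamma/n$.

To use this rule on a cake, we would cut it into cells that are small for everybody. Without a bound on the densities, no grid chosen in advance does this. Choosing the grid at random does not help either.

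\begin{proposition}\label{prop:oblivious}
For every random allocation that does not depend on the reports, and every $\eta>0$, there is a piecewise uniform profile on which, with probability at least $1-\eta$, all agents but at most one receive value at most $\eta$.
\end{proposition}

So the grid must respond to the reports, and this creates an opening for manipulation. An agent who sees the seed will want to refine the cells assigned to others, and to stop refining as soon as the colors favor him. The algorithm of the next section lets him try exactly this, at a price. The price is high enough that few cells are refined, and low enough that he can afford the cells that matter to him.

\section{PRA --- Pay-to-Refine Algorithm}

PRA has one integer parameter $k\ge1$, which controls its accuracy. For each depth $r\ge1$ put
\[
q_r=kr(r+1),\quad m_r=nq_r,\quad R_r=k\lceil\log_2q_r\rceil,\quad T_{r,s}=m_r^{6s+1},\quad B_r=T_{r,R_r+1}.
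\]
Note that $\sum_{r\ge1}1/q_r=1/k$.

\paragraph{The seed.}
View the cake as a circle and cut it open at a uniformly random point $\theta$. The result is the \emph{root cell}, of depth $1$. Each cell of depth $r$ is divided into $B_r$ half-open arcs of equal length. These are its \emph{children}, and they are the cells of depth $r+1$. We name cells by their position in this infinite tree. Independently of $\theta$, and independently for each cell $C$, we draw the following, where $r$ is the depth of $C$.
\begin{enumerate}[label=(\roman*)]
\item A \emph{scale} $s_C\in\{0,\dots,R_r\}$, with $\Pr[s_C\le s]=(1+1/k)^{s-R_r}$. We write $T_C=T_{r,s_C}$.
\item A uniformly random list of $nT_C$ disjoint sets of children, each of size $K_C=B_r/(m_rT_C)$. These sets are the \emph{tokens} of $C$, and $T_C$ of them belong to each agent. We identify a token with the union of its members. A child that lies in no token is \emph{plain}.
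\item A uniformly random \emph{color} in $N$ for each child, independent of everything else.
\end{enumerate}
The size $K_C$ is an integer and is at least $m_r^5$. The tokens contain a $1/q_r$ fraction of the children. The \emph{owner} of a plain child is its color. The owner of any other child is the agent whose token contains it.

\paragraph{Requests.}
Agent $i$'s \emph{price} $\pi_i(C)$ in a cell $C$ is his value for the least valuable of his tokens of $C$. He \emph{wants} a child $D$ of $C$ if $V_i(D)>\pi_i(C)$. He \emph{requests} $D$ if he wants it, it is plain, and its color is not $i$.

The root is \emph{open}, and a child of an open cell is open if somebody requests it. A \emph{leaf} is a child of an open cell that is not itself open. Distinct leaves are disjoint.

\paragraph{Plans.}
A child $D$ is \emph{free for $i$} if some agent other than $i$ requests it. It is \emph{for sale to $i$} if it is plain, its color is not $i$, and it is not free for $i$.

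A \emph{plan} for agent $i$ specifies, for every cell $C$, a set of children for sale to $i$ that he \emph{buys}, and for each of them a different token of his in $C$ that he \emph{spends}. Under a plan, agent $i$ \emph{enters} the root. He also enters every child of an entered cell that is free for him or that he buys. The \emph{piece} of the plan is the union, over all entered cells $C$, of
\begin{itemize}
\item his unspent tokens of $C$, and
\item the plain children of $C$ that have color $i$ and are not free for him.
\end{itemize}
The set of plans for $i$, and the piece of each plan, depend only on the seed and on the \emph{other} agents' reports. A plan is \emph{modest} if it buys only children that $i$ requests.

\begin{algorithm}[h]
\caption{PRA (Pay-to-Refine Algorithm) with parameter $k$.}
\textbf{Input:} A profile of integrable value densities.\\
\textbf{Output:} An allocation.
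\begin{enumerate}[label=\arabic*,itemsep=0pt]
\item Draw $\theta$ and declare the root open.
\item For each open cell, draw its scale, tokens and colors, compute the prices, and open every child that some agent requests.
\item For each agent $i$, choose a modest plan whose piece he values most, breaking ties by any fixed rule. Let $X_i$ be its piece.
\item Return $X=(X_1,\dots,X_n)$.
\end{enumerate}
\end{algorithm}

In effect, each leaf goes to its owner, subject to one rule. An agent who is alone in requesting a cell must either pay a token or give up his leaves inside that cell. Spent tokens and abandoned leaves are discarded.

\begin{example}[Illustration of PRA]
We use two agents and toy parameters. Every cell has eight children. Child $1$ is a token of agent $1$, child $8$ is a token of agent $2$, and children $2,\dots,7$ have colors $1,2,1,2,1,2$. Let $D$ be child $3$ of the root, so $D$ has color $2$.

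Suppose both agents value only $D$, and value it uniformly. The coloring alone would give everything to agent $2$. Agent $1$'s price at the root is $0$, so he requests $D$. This makes $D$ free for agent $2$, while agent $1$ buys it with a token that is worthless to him. Inside $D$ every child is worth exactly one token, so nothing more is requested. Each agent receives four children of $D$ and has value $1/2$.

Suppose instead that agent $1$ is uniform on the whole cake. Then nobody requests anything. Agent $1$ has value $1/2$, and agent $2$ keeps $D$ and has value $1$.
\end{example}

The agents optimize separately, so we must check that their choices fit together.

\begin{proposition}\label{prop:feasible}
For every seed and every profile, each agent has a most valuable modest plan. The piece of any modest plan for $i$ is a union of leaves owned by $i$. In particular, PRA is well defined and returns an allocation.
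\end{proposition}

An agent's own report decides only which plans count as modest and which of them is chosen. The restriction to modest plans costs a truthful agent nothing, because a child that he does not want is worth no more than any token he could pay for it.

\begin{proposition}\label{prop:sp}
For every seed and all reports of the other agents, a truthful agent receives a piece that is most valuable among the pieces of all his plans. Hence PRA is universally strategyproof.
\end{proposition}

We now turn to fairness. In a cell $C$, agent $i$ can afford to buy his $T_C$ most valuable children. Each remaining child is small for him, so the random coloring treats him well there, unless another agent's request interferes.

Interference is the main difficulty. Tokens must be a small part of the cell, so the agents may want many more children than agent $i$ can buy. He is exposed if his value is spread over more than $T_C$ children, but over no more than the number that can be wanted. Every fixed choice of $T_C$ leaves such a range, which is why the scale is random.

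Even a small loss in each cell could add up along a deep branch. The distribution of $s_C$ prevents this. Apart from a summable error, the expected value exposed in a cell is at most $1/k$ times the expected value that is left to the coloring there, and each point of the cake is left to the coloring only once.

\begin{proposition}\label{prop:fair}
Let $\eps\in(0,1)$ and $k\ge12n/\eps^3$. On every profile, PRA returns an $\eps$-fair allocation with probability at least $1-\eps$.
\end{proposition}

Theorem~\ref{th:main} follows from Propositions~\ref{prop:feasible}--\ref{prop:fair}. For piecewise constant valuations, requests arise only in cells that contain a breakpoint. The random starting point $\theta$ ensures that they soon stop there too. The next proposition implies Theorem~\ref{th:time}.

\begin{proposition}\label{prop:time}
Consider a piecewise constant profile with $b$ breakpoints, any two at distance at least $\ell$, and let $\rho=\lceil\log_2(4/\ell)\rceil$. With probability $1$, only finitely many cells are open. The expected number of cuts and operations of PRA is $b\cdot2^{O(k\log^2(nk\rho))}$.
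\end{proposition}

\section{Impossibility Results}

In the second half of our example, agent $2$ receives his entire value. One might hope to remove such windfalls and give everybody almost exactly $1/n$. Theorem~\ref{th:perfect} shows that this cannot be done. With constant probability, a short interval lies almost entirely inside the piece that an agent would get by reporting the uniform density. If that interval is all he cares about, strategyproofness forces the algorithm to let him have it.

PRA also discards cake that agents value. Theorem~\ref{th:waste} shows that a universally strategyproof algorithm cannot be non-wasteful, and so cannot be Pareto optimal, if it is to give everybody a fixed positive share with probability bounded above $1/2$. This extends to randomized algorithms a theorem of Menon and Larson~\cite{MeLa17}, which itself strengthens one of Aziz and Ye~\cite{AzYe14}.

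Both proofs adapt known deterministic arguments, due to Mossel and Tamuz~\cite{MoTa10} and to Menon and Larson respectively. Those arguments build a valuation out of the algorithm's output, which here depends on the seed. We use Lebesgue's differentiation theorem to replace that valuation by one that is supported on a fixed short interval.

\section{Extensions}

\subsection{Variable claims}
Suppose the agents have \emph{claims} $c_1,\dots,c_n\ge0$ that sum to $1$. We change PRA only by giving each child color $j$ with probability $c_j$. Propositions~\ref{prop:feasible}, \ref{prop:sp} and~\ref{prop:time} do not use the distribution of the colors, so they remain true. The claims need not be rational.

\begin{proposition}\label{prop:claims}
Let $\eps\in(0,1)$ and $k\ge12n/\eps^3$. On every profile, with probability at least $1-\eps$, PRA with variable claims satisfies $V_i(X_i)\ge c_i-\eps$ and $V_i(X_j)\le c_j+\eps$ for all $i\ne j$.
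\end{proposition}

\subsection{Many agents}
In Proposition~\ref{prop:fair} the parameter $k$ grows with $n$, so the bound on the running time is exponential in $n$. If we ask only for proportionality, and for each agent separately, then $k$ can be independent of $n$. We return to equal claims.

\begin{proposition}\label{prop:many}
Let $\eps\in(0,1)$ and $k\ge12/\eps^3$. On every profile and for every agent $i$, PRA satisfies $V_i(X_i)\ge(1-\eps)/n$ with probability at least $1-\eps$.
\end{proposition}

For fixed $\eps$ and $k=\lceil12/\eps^3\rceil$, Proposition~\ref{prop:time} bounds the expected running time by $b\cdot2^{O(\log^2(n\rho))}$. This is quasi-polynomial in the size of the input.

\section{Related work and discussion}

The study of dominant strategies in cake cutting began with Chen et al.~\cite{CLPP13} and Mossel and Tamuz~\cite{MoTa10}. The deterministic algorithms in this literature that are both strategyproof and exactly fair need restricted valuations, such as piecewise uniform~\cite{CLPP13,MaNi12,BHS20} or monotone~\cite{BST23} ones. For piecewise constant valuations, impossibility was first shown under side conditions such as non-wastefulness, connected pieces or position-obliviousness~\cite{AzYe14,MeLa17,BCHTW17}. Bu, Song and Tao~\cite{BST23} removed these conditions for two agents.

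Their theorem is consistent with ours. They build a bad profile from the pieces that the algorithm returns. Theorem~\ref{th:main} says that any one profile is bad for only a small set of seeds. So the obstacle that they found is avoided, with high probability, whenever the agents' true valuations are independent of the seed. The agents' reports may depend on the seed in any way.

In the Robertson--Webb query model, Kurokawa, Lai and Procaccia~\cite{KLP13} and Br\^anzei and Miltersen~\cite{BrMi15} proved strong limits on deterministic strategyproof protocols. PRA is a direct-revelation algorithm. Other work keeps determinism and weakens the incentive requirement, for instance by assuming that agents avoid risk~\cite{BST23,HST25}.

Several ingredients of PRA are familiar. The random coloring comes from~\cite{LMMS04,CKKK09}. Offering each agent a menu determined by the others is the standard way to obtain strategyproofness. Charging an agent only when his request is decisive recalls the pivot payments of Clarke~\cite{Clar71}. Cole, Gkatzelis and Goel~\cite{CGG13} used discarded resources in place of money. Their goods are homogeneous, so discarding a fraction of a bundle removes the same fraction of its value. On a cake this fails, since an agent may care nothing for the part that is discarded. PRA makes use of that very case: when a random token is cheap for an agent, he is unlikely to value many children above it, so his requests do little harm.

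\section{Conclusion}

We have shown that exact strategyproofness for every outcome of the coins is compatible with nearly exact fairness in nearly every outcome, for all value densities. Several questions remain. We do not know whether the same guarantee is possible in polynomial time, or with an allocation of the entire cake. It would also be interesting to combine it with approximate Pareto optimality. Finally, the existence of a deterministic strategyproof algorithm that guarantees a constant share is still open.

\appendix

\section*{Proof of Proposition~\ref{prop:feasible}}

\begin{proof}
Fix a modest plan for agent $i$. Every entered cell other than the root is requested by somebody: by another agent if it is free for $i$, and by $i$ if he buys it. By induction on the depth, every entered cell is open.

Consider a child $D$ that an entered cell contributes to the piece. If $D$ lies in a token of $i$, then it is not plain, so nobody requests it. Otherwise $D$ is plain, has color $i$, and is not free for $i$. Then no other agent requests it, and $i$ never requests a child of his own color. In both cases $D$ is a leaf owned by $i$. Leaves are disjoint and each has one owner, so the pieces of modest plans of different agents are disjoint.

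It remains to show that a best modest plan exists. A modest plan makes one of finitely many choices at each of countably many cells, and buying nothing is always allowed. The modest plans therefore form a nonempty compact space in the product topology. The value of a plan's piece is
\[
\sum_{\text{leaves }L}V_i(L)\cdot\mathbf 1[L\text{ is in the piece}].
\]
Each indicator depends only on the choices at the ancestors of $L$, so it is continuous. The series converges uniformly because $\sum_LV_i(L)\le1$. The value is thus continuous and attains its maximum.
\end{proof}

\section*{Proof of Proposition~\ref{prop:sp}}

\begin{proof}
Fix the seed and the reports of the other agents, and let $V_i$ be agent $i$'s true valuation. Let $\sigma$ be any plan for $i$, with piece $Y$. Cancel every purchase of a child that $i$ does not request under $V_i$, leave the corresponding tokens unspent, and change nothing else. This gives a modest plan $\sigma'$, with piece $Y'$. Every cell entered under $\sigma'$ is entered under $\sigma$.

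Let $\mathcal D$ be the set of children whose purchase was cancelled and whose parent is entered under $\sigma'$. For $D\in\mathcal D$, let $t_D$ be the token that $\sigma$ spends on $D$. A cell that is entered under $\sigma$ but not under $\sigma'$ lies inside some $D\in\mathcal D$. Hence $Y\setminus Y'\subseteq\bigcup_{D\in\mathcal D}D$.

The tokens $t_D$ lie in $Y'$. They are pairwise disjoint and disjoint from $Y$, because they are distinct tokens that $\sigma$ spends in entered cells, and no plan enters a child that lies in a token.

Each $D\in\mathcal D$ is plain and has a color other than $i$, yet $i$ does not request it. So he does not want it, and $V_i(D)\le\pi_i(C)\le V_i(t_D)$, where $C$ is the parent of $D$. Therefore
\[
V_i(Y')-V_i(Y)\ \ge\ \sum_{D\in\mathcal D}V_i(t_D)-\sum_{D\in\mathcal D}V_i(D)\ \ge\ 0 .
\]
This shows that a best modest plan is best among all plans.

The plans and their pieces do not depend on $i$'s report, and under any report he receives the piece of some plan. So no report is better for him than the truth.
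\end{proof}

\section*{Proof of Propositions~\ref{prop:fair} and~\ref{prop:claims}}

We let color $j$ have probability $c_j$. Proposition~\ref{prop:fair} is the case $c_j=1/n$. Fix the profile and the point $\theta$. All bounds below hold for every $\theta$.

We first record an estimate. Consider a cell $C$ and drop the index of its depth. We have $m\ge4$ and $k\le q/2\le m/4$. So $R\le kq\le m^2/8$, and $6R+2\le m^2$. Hence
\begin{equation}\label{eq:size}
mT_C\le m^{6R+2}\le e^{m^3}.
\end{equation}

\begin{lemma}\label{lem:few}
Let $C$ be a cell of depth $r$, and condition on $s_C=s$. With probability at least $1-1/q_r$, at most $T_{r,s+1}-T_{r,s}$ children of $C$ are wanted by some agent.
\end{lemma}

\begin{proof}
Write $T=T_{r,s}$ and $M=m^5T$, so $M\le B$. For each agent $j$, fix a set $S_j$ of $M$ children that he values most. Each token is a uniformly random set of $K_C$ children. A given token of $j$ therefore misses $S_j$ with probability at most
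\[
(1-M/B)^{K_C}\le e^{-M/(mT)}=e^{-m^4}.
\]
There are $nT=mT/q$ tokens. By~\eqref{eq:size}, with probability at least $1-1/q$, every token of every agent $j$ meets $S_j$. In that case $\pi_j(C)$ is at least $j$'s smallest value for a member of $S_j$, so $j$ wants no child outside $S_j$. The number of wanted children is then at most $nm^5T\le(m^6-1)T=T_{r,s+1}-T_{r,s}$.
\end{proof}

Now fix an agent $i$. Rank the children of each cell $C$ by decreasing $V_i$, breaking ties by position. Call the first $T_C$ children \emph{heavy} and the others \emph{light}. Let $\Hc$ be the smallest family that contains the root and all heavy children of its members. Let $\Lc$ be the family of light children of members of $\Hc$. Both families are determined by the scales.

The members of $\Lc$ are disjoint. The members of $\Hc$ of depth $r$ have total length at most $2^{1-r}$, so $\Lc$ covers the cake up to a null set. A light child of $C$ is worth at most $1/T_C$ to agent $i$, and $T_C\ge2nk$. Thus
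\begin{equation}\label{eq:light}
\sum_{L\in\Lc}V_i(L)=1\qquad\text{and}\qquad V_i(L)\le\frac1{2nk}\quad\text{for all }L\in\Lc .
\end{equation}

Let $Z_j$ be the union of the members of $\Lc$ that have color $j$. Define the \emph{exceptional set} $F$ as the union, over all $C\in\Hc$, of
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item the tokens of $C$, of all agents;
\item the heavy children of $C$ that $i$ does not want;
\item the light children of $C$ that some agent wants.
\end{enumerate}
The set $F$ is determined by the scales and the tokens. It does not depend on the colors.

\begin{lemma}\label{lem:compare}
We have $V_i(X_i)\ge V_i(Z_i\setminus F)$, and $V_i(X_j)\le V_i(Z_j)+V_i(F)$ for all $j\ne i$.
\end{lemma}

\begin{proof}
Consider a point $x\notin F$ that lies in some $L\in\Lc$. Let $C_1\supset\dots\supset C_e$ be the proper ancestors of $L$, where $C_1$ is the root. They all belong to $\Hc$. By (a), the cells $C_2,\dots,C_e$ and $L$ are plain. By (b), agent $i$ wants $C_2,\dots,C_e$. By (c), nobody requests $L$.

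For the first inequality, consider the plan in which $i$ buys, in each $C\in\Hc$, all heavy children that are for sale to him, and buys nothing else. He has enough tokens, since $C$ has $T_C$ heavy children. We show that if $L$ has color $i$, then $x$ is in the piece of this plan.

Suppose he enters $C_r$ for some $r<e$. The child $C_{r+1}$ is plain and heavy. If it is free for him or for sale to him, he enters it. Otherwise it has color $i$ and is not free for him, so it lies in his piece. Thus either $x$ is in his piece or he enters $C_e$. In the latter case $L$ is in his piece, because it is plain, has color $i$, and is requested by nobody. So the piece contains $Z_i\setminus F$, and Proposition~\ref{prop:sp} gives the first inequality.

For the second inequality, suppose $x\in X_j$ with $j\ne i$. By Proposition~\ref{prop:feasible}, $x$ lies in a leaf owned by $j$. Since $L$ is not open, this leaf is one of $C_2,\dots,C_e,L$. It is plain, so its color is $j$. If it were one of $C_2,\dots,C_e$, then $i$ would request it, and it would be open. So the leaf is $L$, and $x\in Z_j$. Hence $X_j\subseteq Z_j\cup F$ up to a null set.
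\end{proof}

\begin{lemma}\label{lem:loss}
$\E[V_i(F)]\le5/k$.
\end{lemma}

\begin{proof}
Condition on the scales. Each child of a cell of depth $r$ lies in a token with probability $1/q_r$. The members of $\Hc$ of a given depth are disjoint. So the values $V_i(t)$ of all tokens $t$ in part (a) have expected sum at most $\sum_r1/q_r=1/k$.

The heavy children of $C$ that $i$ does not want have total value at most $T_C\,\pi_i(C)$. This is at most the total value of his tokens of $C$. So part (b) also has expected value at most $1/k$.

For part (c), remove the conditioning and consider any cell $C$ of depth $r$. Let $\lambda_C$ be agent $i$'s value for its light children, and let $\beta_C$ be his value for those light children that some agent wants. For $0\le s\le R_r$, let $a_s$ be his value for the children whose rank lies in $(T_{r,s},T_{r,s+1}]$. The numbers $a_s$ are not random, and $\lambda_C=\sum_{s\ge s_C}a_s$. Hence
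\[
\E[\lambda_C]=\sum_{s=0}^{R_r}\Pr[s_C\le s]\,a_s .
\]
When $s_C=s$, any set of at most $T_{r,s+1}-T_{r,s}$ light children is worth at most $a_s$. By Lemma~\ref{lem:few},
\[
\E[\beta_C]\le\sum_{s=0}^{R_r}\Pr[s_C=s]\,a_s+\frac{V_i(C)}{q_r}.
\]
For $s\ge1$ we have $\Pr[s_C=s]=\Pr[s_C\le s]/(k+1)$. Since $(1+1/k)^k\ge2$, we also have $\Pr[s_C=0]=(1+1/k)^{-R_r}\le1/q_r$. Therefore
\begin{equation}\label{eq:charge}
\E[\beta_C]\le\frac1k\,\E[\lambda_C]+\frac{2V_i(C)}{q_r}.
\end{equation}

The event $C\in\Hc$ depends only on the scales of the proper ancestors of $C$. It is therefore independent of $\beta_C$ and $\lambda_C$. Multiply~\eqref{eq:charge} by $\Pr[C\in\Hc]$ and sum over all cells. By~\eqref{eq:light}, $\sum_{C\in\Hc}\lambda_C=1$, so
\[
\E\Big[\sum_{C\in\Hc}\beta_C\Big]\le\frac1k\,\E\Big[\sum_{C\in\Hc}\lambda_C\Big]+\sum_{r\ge1}\frac2{q_r}=\frac3k .
\]
Adding the three parts proves the lemma.
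\end{proof}

\begin{proof}[Proof of the propositions]
Given the scales, the colors of the members of $\Lc$ are independent. By~\eqref{eq:light}, $V_i(Z_j)$ has mean $c_j$ and variance at most
\begin{equation}\label{eq:var}
c_j\sum_{L\in\Lc}V_i(L)^2\le\frac{c_j}{2nk}.
\end{equation}
By Chebyshev's inequality, the probability that $|V_i(Z_j)-c_j|>\eps/2$ for some $j$ is at most $2/(nk\eps^2)$. By Lemma~\ref{lem:loss} and Markov's inequality, $\Pr[V_i(F)>\eps/2]\le10/(k\eps)$.

If neither event occurs, Lemma~\ref{lem:compare} gives $V_i(X_i)\ge c_i-\eps$ and $V_i(X_j)\le c_j+\eps$ for all $j\ne i$. Summing over the $n$ choices of $i$ and using $k\ge12n/\eps^3$, the probability of failure is at most
\[
\frac2{k\eps^2}+\frac{10n}{k\eps}\le\frac{\eps}{6}+\frac{5\eps^2}{6}\le\eps .\qedhere
\]
\end{proof}

\section*{Proof of Proposition~\ref{prop:time}}

\begin{proof}
If a cell contains no breakpoint, then each agent values all its children equally. Tokens are nonempty, so none of these children is wanted. Hence every open cell other than the root is a child of an open cell that contains a breakpoint.

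Fix a breakpoint $x$, and let $C_r$ be the cell of depth $r$ that contains it. The number $B_r$ is divisible by $4$. Let $G_r$ be the event that both of the following hold:
\begin{itemize}[itemsep=0pt]
\item $C_{r+1}$ is in neither the first quarter nor the last quarter of the children of $C_r$;
\item every token of $C_r$ contains a child from the first quarter and a child from the last quarter.
\end{itemize}
Since $x-\theta$ is uniform on the circle, the positions of $C_2,C_3,\dots$ among their siblings are independent and uniform. Tokens are drawn independently of $\theta$ and independently across cells, with a law that depends only on the depth. So the events $G_r$ are independent.

The first condition has probability $1/2$. By~\eqref{eq:size} and $K_{C_r}\ge m_r^5$, the second fails with probability at most $2e^{m_r^3}(3/4)^{m_r^5}\le1/6$. Thus $\Pr[G_r]\ge1/3$.

For $r\ge\rho$, the cell $C_r$ has length at most $2^{1-r}<\ell$, so $x$ is its only breakpoint. Every density is then constant on each side of $x$ within $C_r$. If $G_r$ occurs, every token contains a whole child from each side. So each agent's price is at least his value for his best child, and no child of $C_r$ is open. It follows that
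\[
\Pr[C_{\rho+t}\text{ is open}]\le(2/3)^t\qquad\text{for all }t\ge0 .
\]
There are finitely many breakpoints, so with probability $1$ only finitely many cells are open.

A best modest plan for $i$ is then found by working upwards through the open cells. Let $w(C)$ be the largest value that he can obtain inside $C$ after entering it. Start with the value of his tokens of $C$ and of the plain children of color $i$ that are not free for him. Add $w(D)$ for each child $D$ that is free for him. Then sort the children that he requests and that are for sale to him by decreasing $w(D)$, sort his tokens by increasing value, and match the two lists for as long as the exchange is profitable. Adding these profits gives $w(C)$.

The algorithm examines only the open cells and their children. An open cell of depth $r$ that contains a breakpoint accounts for itself, its children and its grandchildren, at most $3B_{r+1}^2$ cells in all. Since $b\le1/\ell$, the value of a cell to an agent can be read from prefix sums in $O(\rho)$ operations. Including the sampling and sorting, these cells take $O(n\rho B_{r+1}^3)$ operations. The expected number of operations, and hence of cuts, is therefore
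\[
O\Big(bn\rho\Big(\rho B_{\rho+1}^3+\sum_{t\ge0}(2/3)^tB_{\rho+t+1}^3\Big)\Big).
\]

By the definition of $B_r$, we have $\log B_{\rho+t+1}=O\big(k\log^2(nk\rho)+k\log^2(t+2)\big)$. It remains to bound the series $\sum_t(2/3)^t\,2^{O(k\log^2(t+2))}$. For a large enough constant $c$, its terms with $t>ck^2$ are at most $(2/3)^t2^{t/4}$, and these have a bounded sum. Each earlier term is $2^{O(k\log^2(2k))}$. The total is $b\cdot2^{O(k\log^2(nk\rho))}$.
\end{proof}

\section*{Proof of Proposition~\ref{prop:many}}

\begin{proof}
We use the notation from the proof of Proposition~\ref{prop:fair}, with $c_i=1/n$. By Lemma~\ref{lem:compare}, $V_i(X_i)\ge V_i(Z_i)-V_i(Z_i\cap F)$.

The family $\Lc$ and the set $F$ do not depend on the colors. So Lemma~\ref{lem:loss} gives $\E[V_i(Z_i\cap F)]=\E[V_i(F)]/n\le5/(nk)$. By Markov's inequality, $V_i(Z_i\cap F)$ exceeds $\eps/(2n)$ with probability at most $10/(k\eps)$.

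By~\eqref{eq:var} and Chebyshev's inequality, $V_i(Z_i)<1/n-\eps/(2n)$ with probability at most $2/(k\eps^2)$. For $k\ge12/\eps^3$, the two probabilities sum to at most $\eps$.
\end{proof}

\section*{Proof of Proposition~\ref{prop:oblivious}}

For the remaining proofs, a random set $A$ is one for which $\len(A\cap I)$ is a random variable for every interval $I$. We write $d(A,I)=\len(A\cap I)/\len(I)$.

\begin{lemma}\label{lem:density}
Let $A$ be a random measurable set and $J$ an interval. Cut $J$ into $2^h$ equal intervals, and let $I_h$ be a uniformly random one of them, independent of $A$. As $h\to\infty$, $d(A,I_h)$ converges in distribution to a $\{0,1\}$-valued variable with mean $\E[d(A,J)]$.
\end{lemma}

\begin{proof}
Fix $A$, and let $I_h$ be the interval that contains a uniformly random point $x\in J$. By Lebesgue's differentiation theorem, $d(A,I_h)\to\mathbf 1[x\in A]$ for almost every $x$. This proves the claim for fixed $A$. Averaging over $A$, with bounded convergence, proves it in general.
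\end{proof}

\begin{proof}[Proof of the proposition]
We may assume $\eta<1/2$. Apply Lemma~\ref{lem:density} to each piece $X_i$, with $J=[0,1]$. For large $h$, with probability at least $1-\eta$, none of the numbers $d(X_i,I_h)$ lies in $[\eta,1-\eta]$. By averaging, the same holds for some fixed interval $I$.

Let every agent be uniform on $I$ and have density $0$ elsewhere. Then $V_i(X_i)=d(X_i,I)$. The pieces are disjoint, so at most one of these values exceeds $1-\eta$.
\end{proof}

\section*{Proof of Theorem~\ref{th:perfect}}

\begin{proof}
Suppose there is such an algorithm. Let $A$ be agent $1$'s piece when all agents are uniform on $[0,1]$. Then
\[
\E[\len(A)]\ge(1-\eps)\Big(\frac1n-\eps\Big)\ge\frac78\cdot\frac3{4n}>\eps .
\]
By Lemma~\ref{lem:density} and averaging, there is a fixed interval $I$ with $\Pr[d(A,I)>3/4]>\eps$.

Let agent $1$ be uniform on $I$ with density $0$ elsewhere, and keep the other agents uniform on $[0,1]$. For each seed, agent $1$ can obtain $A$ by reporting the uniform density. Universal strategyproofness gives $V_1(X_1)\ge d(A,I)$. So with probability greater than $\eps$ we have $V_1(X_1)>3/4>1/n+\eps$, a contradiction.
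\end{proof}

\section*{Proof of Theorem~\ref{th:waste}}

\begin{proof}
We may assume $\eta<1/2$, and we write densities without normalizing them. Let $J=[0,1/2]$. In all three profiles below, agents $3,\dots,n$ have density $0$ on $J$ and $1$ elsewhere.

\emph{Profile 1.} Agents $1$ and $2$ both have density $\mathbf 1_J$. By non-wastefulness, their pieces almost surely cover $J$ up to a null set. By symmetry, assume that agent $1$'s piece $A$ has $\E[d(A,J)]\ge1/2$. By Lemma~\ref{lem:density} and averaging, there is a fixed interval $I\subseteq J$ such that $d(A,I)\ge1-\eta/2$ with probability at least $1/2-\eta$. Consider a seed for which this inequality holds.

\emph{Profile 2.} Agent $1$ has density $\mathbf 1_I$ and agent $2$ has density $\mathbf 1_J$. Agent $1$ could obtain $A$ by reporting as in Profile~1, so he receives at least a $1-\eta/2$ fraction of $I$. Agent $2$ therefore receives a length of at most $\len(J\setminus I)+(\eta/2)\len(I)$ within $J$.

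\emph{Profile 3.} Agent $1$ has density $\mathbf 1_I$. Agent $2$ has density $\Lambda=1/(\eta\,\len(I))$ on $I$, density $1$ on $J\setminus I$, and density $0$ elsewhere. Only agent $2$ values $J\setminus I$, so outside a null set of seeds he receives almost all of it. If he also received more than an $\eta/2$ fraction of $I$, then in Profile~2 he would gain by making this report. So his value in Profile~3 is at most
\[
\Lambda\cdot\frac\eta2\,\len(I)+\frac12=1,
\]
while his value for the whole cake is at least $\Lambda\,\len(I)=1/\eta$.

Profile~3 does not depend on the seed. On it, agent $2$ receives at most an $\eta$ fraction of his total value with probability at least $1/2-\eta$.
\end{proof}

\end{document}
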